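\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\clique}{\textsf{Clique}}
\newcommand{\bclique}{\textsf{Byzantine Clique}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\est}{\mathrm{est}}
\newcommand{\fold}{\mathrm{fold}}
\newcommand{\init}{\mathrm{init}}
\newcommand{\List}{\mathrm{List}}

\title{Computing in a Byzantine Congested Clique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Censor-Hillel and Soto showed how to compute layered circuits with arbitrary gates in a \textsf{Congested Clique} in which a constant fraction of the nodes may crash, and asked about Byzantine nodes. We extend their theorem to Byzantine nodes, using private randomness and an additional factor of $O(\log^2 n)$ in the round complexity. We also remove its requirement of small communication locality.

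Our algorithm tolerates $t$ Byzantine nodes together with $f$ crashes whenever $n-2t-f=\Omega(n)$, and we prove that this is the entire feasible range when only $O(1)$ initial rounds are free of faults. For example, $49\%$ of the nodes may be Byzantine, a regime in which agreement is impossible. The adversary is adaptive, rushing and computationally unbounded, and it sees all states and all messages. No cryptography or shared randomness is used.

As a consequence, every $T$-round algorithm can be simulated in $O(T^2\log^3 n)$ rounds, and in $O(T\log^3 n)$ rounds if its nodes use linear memory. Up to logarithmic factors, these are the best bounds known for crashes alone. Both semi-ring and ring matrix multiplication retain the exponents of their non-faulty algorithms.
\end{abstract}

\tableofcontents

\section{Introduction}
In the \textsf{Congested Clique} model (\clique{} for short) \cite{LPPP05}, every two of $n$ nodes exchange $O(\log n)$ bits in each synchronous round. Censor-Hillel and Soto \cite{CS25} introduced a faulty version of this model, in which all but $n/c$ of the nodes may crash and the output must still be the correct one for the original inputs of \emph{all} nodes. To make this possible, an execution starts with a constant number of fault-free \emph{quiet rounds}, and it ends with the outputs encoded in the network. Their main theorem computes any layered circuit in this model, at a cost that is governed by two locality parameters of the circuit.

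Two later works simulate an arbitrary $T$-round \clique{} algorithm under crashes. Censor-Hillel, Fischer, Gelles and Soto \cite{CFGS25} use $T^2n^{o(1)}$ rounds. Fischer and Gelles \cite{FG26} use $O(T^2\log n+T\log^2 n)$ rounds, and $O(T\log^2n)$ rounds if the state of a node has $O(n\log n)$ bits. All three works rely on the fact that a faulty node never sends a wrong value. The case of Byzantine nodes is left open in \cite{CS25}, and it is our subject:

\begin{center}
\emph{Is computing in the \clique{} much harder when the faulty nodes can lie?}
\end{center}

We show that the known bounds for crashes carry over, up to logarithmic factors, for every number of Byzantine nodes that allows the inputs to survive.

\paragraph{Where the difficulty lies.} Codes protect stored data from lies about as well as from crashes. The problem is the local computation. A \clique{} node applies an \emph{arbitrary} function to $n$ or more symbols, so the natural way to simulate it is to let some node decode these symbols, apply the function, and encode the result. If that node is Byzantine, it can store a perfectly valid encoding of a wrong result. A vote among a few simulating nodes does not help, because an adaptive adversary sees which nodes ask for the symbols and corrupts exactly them. Having a linear number of nodes repeat each computation takes a linear number of rounds, which is also the cost of letting everyone learn the entire input. We are not aware of an earlier general method with a sublinear round complexity.

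A second difficulty is coordination. Once a third of the nodes are Byzantine, agreement is impossible \cite{PSL80}. The nodes therefore cannot rely on a common opinion about who has lied or about which work remains to be done.

\subsection{Our Contribution}
Following \cite{CS25}, we describe a computation by a layered circuit with arbitrary gates, in which every layer is split into $n$ \emph{parts}. We need only one parameter of the circuit. A layer has \emph{load} $S$ if each of its parts contains at most $Sn$ gates and reads at most $Sn$ gates. The \emph{total load} $W$ is the sum of the loads of the layers.

In the $(t,f)$-\bclique{} model, the adversary may corrupt $t$ nodes and crash $f$ others. It chooses them between rounds, knowing the entire history, and it chooses the messages of the corrupted nodes after seeing all other messages of the same round. The formal definitions appear in Section~\ref{sec:prelim}. Our main result is proven in Section~\ref{sec:main}.

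\begin{restatable}[Computing a layered circuit by a \bclique{} algorithm]{theorem}{ThmMain}
\label{thm:main}
Let $c\geq 1$ be a constant and let $2t+f\leq(1-1/c)n$. Let $\mathcal{C}$ be a layered circuit with total load $W$ and with $O(n^{1+\mu})$ outputs per part, where $\mu\geq0$. There is a randomized algorithm in the $(t,f)$-\bclique{} that computes $\mathcal{C}$ with high probability, with $O(1)$ quiet rounds, a round complexity of $O(W\log^3 n)$, and a decodability complexity of $O(n^\mu)$. If $t=0$, then the algorithm can be made deterministic, with a round complexity of $O(W\log n)$.
\end{restatable}

For comparison, consider a circuit of depth $n^\delta$ with an $n^\varphi$-parallel partition, computation locality $n^\zeta$ and communication locality $n^\xi$, in the terminology of \cite{CS25}. Their Theorem~1 handles crashes in $O((n^\delta(n^\zeta+n^\xi)+n^\mu)\log n)$ rounds. Such a circuit has
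\begin{equation}\label{eq:W}
W=O\big(n^\delta(n^\zeta+n^{\min\{\varphi,\xi\}})+n^\mu\big).
\end{equation}
Thus, for constant $c$, their theorem is contained in the case $t=0$, and Byzantine nodes cost a factor of $O(\log^2n)$. In addition, a large communication locality no longer hurts. This saves a factor of nearly $n$ already for a layer in which every node sends one message to every other node, where $\varphi=0$ and $\xi=1$.

Applying Theorem~\ref{thm:main} to the circuit of a \clique{} algorithm gives a general compiler.

\begin{restatable}[Simulating a \clique{} algorithm]{theorem}{ThmGeneral}
\label{thm:general}
Let $c,t,f$ be as in Theorem~\ref{thm:main}, and let $\mathcal{A}$ be a deterministic \clique{} algorithm with $T\geq1$ rounds and $O(n)$ symbols of input and output per node. With high probability, the outputs of $\mathcal{A}$ can be computed in the $(t,f)$-\bclique{} with $O(1)$ quiet rounds, $O(T^2\log^3n)$ rounds, and $O(1)$-decodability. If every node of $\mathcal{A}$ keeps at most $Sn$ symbols between rounds, where $S\geq1$, then $O(TS\log^3n)$ rounds suffice.
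\end{restatable}

Better circuits give better bounds, as is the case for the matrix multiplication algorithms of \cite{CKK19}.

\begin{restatable}[\bclique{} algorithms for matrix multiplication]{theorem}{ThmMatrix}
\label{thm:matrix}
Let $c,t,f$ be as in Theorem~\ref{thm:main}. With high probability, the product of two matrices in $\Sigma^{n\times n}$ can be computed in the $(t,f)$-\bclique{} with $O(1)$ quiet rounds and $O(1)$-decodability. The round complexity is $O(n^{1/3}\log^3n)$ if $\Sigma$ is a semi-ring. It is $O(n^{1-2/\sigma}\log^3n)$ if $\Sigma$ is a ring over which $\kappa\times\kappa$ matrix multiplication has rank $O(\kappa^\sigma)$.
\end{restatable}

For rings, \cite{CS25} retain the non-faulty exponent against $O(n^{1-2/\sigma})$ crashes, whereas Theorem~\ref{thm:matrix} allows a linear number of Byzantine nodes. Finally, the condition on $t$ and $f$ cannot be relaxed.

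\begin{restatable}[A linear margin is necessary]{theorem}{ThmLower}
\label{thm:lower}
Consider the task in which the output of every node is its own input of $n$ symbols. Suppose that an algorithm in the $(t,f)$-\bclique{} solves it with probability greater than $3/4$, using $Q$ quiet rounds and any round and decodability complexities. If $n$ is sufficiently large, then $(Q+1)\cdot\max\{n-2t-f,1\}>n/8$.
\end{restatable}

\paragraph{What remains open.} For $t>0$ our algorithm is randomized, and it uses the fact that the adversary cannot withdraw a message of a non-faulty node after seeing it. We do not know whether a deterministic algorithm with a polylogarithmic overhead exists. As the model permits, local computation is unbounded: the nodes evaluate multilinear extensions of the gates, which may take exponential time. We do not claim that the logarithmic factors are optimal, and, as in \cite{CFGS25,FG26}, the bound for algorithms with unrestricted memory is quadratic in $T$.

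\subsection{Technical Overview}
As in \cite{CS25}, each layer is stored in the network by a Reed--Solomon code, and the next layer is computed in $O(\log n)$ \emph{attempts}. Before the attempts, we rearrange the data in its coded form, so that the input of each part occupies a few whole codewords. This is what removes the communication locality. In an attempt, each node picks a few parts for which it still lacks its own share, computes them, and sends shares of the results to everyone. The main task is to let a node find out which of the shares that it receives are correct.

\paragraph{Folding.} We express the correctness of a result as a \emph{claim} that a certain vector is a root of a fixed polynomial, whose degree is at most the length of the vector. Two claims can be \emph{folded} into one: a node stores the restriction of the polynomial to the line through the two vectors, and then moves to a random point on this line. If the new claim is true, then with high probability so are both of the old ones. Every node repeatedly folds its claim with that of a neighbor in an expander. After $O(\log n)$ levels, the claim of almost every non-faulty node has absorbed the initial claims of almost all other non-faulty nodes.

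\paragraph{Verifying without agreement.} A node knows that its own last claim is true, and it would like to trace this back to the initial claims. It holds only one share of each intermediate claim, and a Byzantine node may have sent shares that do not form a codeword at all. We do not try to decide what such a node has stored. Instead, every node logs whether its own shares of consecutive claims fit together. We show that if they fit along an entire path for \emph{some} set of $\Omega(n)$ non-faulty nodes, then all nodes of this set hold correct shares of the result at the start of the path. A node learns that it belongs to such a set by reading the logs of $O(\log n)$ random nodes. The logs are encoded in the network before the sample is drawn, so corrupting the sampled nodes is useless.

\paragraph{Random points without a common coin.} A Byzantine node must not be allowed to choose its point on the line freely, and the nodes cannot agree on a random one. However, it is enough to keep the point out of a small bad set. Every node marks a random cell in a table, and the point is the pattern of unmarked cells in one row. The folding node may choose the row, and may even declare a few additional cells to be marked, but it cannot hide the mark of a non-faulty node. Any particular pattern is unlikely to avoid all of these marks.

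\subsection{Additional Related Work}
Byzantine nodes in the \clique{} were studied for connectivity \cite{AMPV22} and for hereditary properties \cite{CMR25}. There are no quiet rounds in these works, and the tasks are gap problems. Fischer and Parter \cite{FP25} give general compilers for faulty \emph{edges}, a setting in which all nodes compute correctly. Task graphs with adversarial workers are treated in \cite{AHK26}, with the help of a reliable supervisor. Dividing the parts among the nodes is an instance of the Do-All problem, see \cite{GRS04,CK04,FG26}.

Our operations on coded data are standard. Multiplication followed by degree reduction comes from \cite{BGW88,FY92}, and it is combined with routing networks in \cite{Spi96,DIK10} and recently in \cite{ABG26}. These methods do tolerate wrong values, but they pay for every addition and multiplication. They do not give a useful bound for arbitrary gates, whose circuit size may be exponential.

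Reducing two claims to one along a line goes back to \cite{LFKN92}. Our folding step is an information-theoretic version of the folding and accumulation schemes that are used for proof-carrying data \cite{CT10,KST22,EG23}, and it is closest to the code-based schemes of \cite{BMNW25,BMNW24,BCFW25}. Those schemes obtain commitments and random challenges from a random oracle, and our work is in obtaining what is needed from a network that has no broadcast and no secrets. The table of marks is inspired by Feige's lightest-bin protocol \cite{Fei99}, and its two thresholds by graded broadcast \cite{FM97}.

\section{Preliminaries}
\label{sec:prelim}
We write $[n]=\{1,\dots,n\}$, and assume that $n$ is sufficiently large. A \emph{symbol} is an element of $\Sigma=\{0,1\}^{b\log n}$, for a constant $b\geq1$. An event holds \emph{with high probability} (w.h.p.) if its probability is at least $1-n^{-a}$, for a constant $a$ that may be chosen arbitrarily large. Hidden constants may depend on $a$, $b$ and $c$.

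\subsection{The Model}
\begin{definition}[\textbf{The \bclique{} model}]
The $(t,f)$-\bclique{} consists of $n$ nodes with private coins and unbounded local computation. In each round, every node can send one symbol to every node. A node is \emph{active} as long as it has been neither crashed nor corrupted. A computationally unbounded adversary sees the inputs, all messages, and all coins that have been tossed so far. A round proceeds as follows.
\begin{enumerate}[nosep]
\item Unless this is one of the initial \emph{quiet rounds}, the adversary may crash or corrupt active nodes. In total, it may corrupt at most $t$ nodes and crash at most $f$.
\item The active nodes toss coins and send their messages. Crashed nodes send nothing.
\item The adversary chooses the messages of the corrupted nodes, and all messages are delivered.
\end{enumerate}
\end{definition}
The $c$-\textsf{Faulty Clique} of \cite{CS25} is the case $t=0$, $f=(1-1/c)n$.

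\begin{definition}[\textbf{The complexity of a \bclique{} algorithm}]
An algorithm has \emph{round complexity} $T$ and \emph{decodability complexity} $R$ if the following holds $T$ rounds after its quiet rounds. If every node $u$ is given an arbitrary index $i_u\in[n]$, then after $R$ more rounds every node $u$ that is still active knows the $i_u$-th output. Faults may continue during these rounds. The success probability of a randomized algorithm must hold for every input and every adversary.
\end{definition}

We denote by $H$ the set of nodes that stay active throughout the execution. This set may depend on the coins. Except in Section~\ref{sec:lower}, we assume that $2t+f\leq(1-1/c)n$ and we set $\eps=1/(5c)$, so that
\begin{equation}\label{eq:H}
|H|\geq n-t-f\geq t+5\eps n.
\end{equation}

\subsection{Layered Circuits}
\begin{definition}[\textbf{Layered circuit, load}]
A \emph{layered circuit} has layers of gates $V_0,\dots,V_D$, with values in $\Sigma$. The gates of $V_0$ are the inputs, and every node initially holds $O(n)$ of them, according to a known assignment. For $\ell\geq1$, a gate of $V_\ell$ computes an arbitrary function of some gates of $V_{\ell-1}$, which it \emph{reads}. Each layer is partitioned into parts $P_{\ell,1},\dots,P_{\ell,n}$, and the $i$-th output consists of the values of $P_{D,i}$.

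For $\ell\geq1$, the \emph{load} $S_\ell$ is the smallest positive integer such that every part of $V_\ell$ has at most $S_\ell n$ gates, which together read at most $S_\ell n$ gates. We let $S_0=1$. The \emph{total load} is $W=\sum_{\ell=0}^DS_\ell$.
\end{definition}

In \cite{CS25}, computation locality $n^\zeta$ implies that a part has $O(n^{1+\zeta})$ gates. An $n^\varphi$-parallel partition implies that $P_{\ell,i}$ reads $O(n^{1+\varphi})$ gates outside $P_{\ell-1,i}$, and communication locality $n^\xi$ implies that it reads $O(n^{1+\xi})$ such gates. This gives Equation~\eqref{eq:W}.

\section{Computing on Coded Data}
\label{sec:coded}
Let $k$ be the largest power of two that is at most $\eps^4n/8$, so $k=\Theta(n)$. Let $\F$ be the field with $2^\lambda$ elements, where $\lambda\geq b\log n$ is a sufficiently large constant multiple of $\log n$. A field element can be sent in $O(1)$ rounds. By fixing a basis over $\F_2$, we identify $\F$ with $\{0,1\}^\lambda$, and view $\Sigma$ as a subset of $\F$. Fix distinct elements $\alpha_1,\dots,\alpha_n,\beta_1,\dots,\beta_k\in\F$.

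\begin{definition}[\textbf{Blocks and shares}]
A \emph{block} is a vector $z\in\F^k$. We identify it with the polynomial $z(Z)$ of degree less than $k$ that satisfies $z(\beta_e)=z_e$ for all $e\in[k]$. If a vector $x$ consists of $m$ blocks, then the \emph{share} $x[j]\in\F^m$ of node $j$ lists their values at $\alpha_j$. A node \emph{deals} $x$ by sending $x[j]$ to every node $j$. The vector is \emph{stored} if every active node holds its share.
\end{definition}

Vectors are padded with zeros when needed. Two distinct vectors of the same length have equal shares at fewer than $k$ nodes. A vector that is known to all nodes is stored. Copying, reordering, and taking linear combinations of whole blocks can be done directly on the shares, without communication.

To \emph{decode} a polynomial of degree less than $k'\in\{k,2k\}$ from values that are sent by the nodes, a receiver outputs such a polynomial that agrees with at least $t+k'$ of the values, and fails if there is none. Values that arrive only partially are ignored.

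\begin{lemma}\label{lem:decode}
Let $g$ have degree less than $k'$, and suppose that every uncorrupted node $j$ sends either $g(\alpha_j)$ or nothing. Then decoding returns $g$ or fails. It returns $g$ if at least $t+2k$ nodes of $H$ send a value.
\end{lemma}
\begin{proof}
Among any $t+k'$ received values, at least $k'$ are values of $g$, so no other polynomial qualifies. Under the last condition, $g$ qualifies.
\end{proof}

A node \emph{retrieves} a vector by obtaining the shares from all nodes and decoding every block. By Equation~\eqref{eq:H}, retrieving a stored vector always succeeds. In $O(m)$ rounds, every node can deal or retrieve a vector of $m$ blocks, all in parallel.

\subsection{Transposing, Multiplying and Routing}
The operations in this subsection are deterministic, and follow the approach of \cite{FY92,Spi96,DIK10}.

\begin{lemma}\label{lem:transpose}
Let $g_1,\dots,g_k$ be polynomials of degree less than $2k$. Suppose that every active node $j$ either holds $g_1(\alpha_j),\dots,g_k(\alpha_j)$ or knows that it does not, and that at least $t+2k$ nodes of $H$ hold them. Then the columns of the matrix $(g_i(\beta_e))_{i,e\in[k]}$ can be stored, as $k$ blocks, in $O(1)$ rounds.
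\end{lemma}
\begin{proof}
Let $\Lambda_i$ be the polynomial of the $i$-th unit block, and for a node $v$ let $G_v=\sum_i\Lambda_i(\alpha_v)g_i$. Every node $j$ that holds its values sends $G_v(\alpha_j)$ to $v$. By Lemma~\ref{lem:decode}, $v$ decodes $G_v$. The value $G_v(\beta_e)=\sum_ig_i(\beta_e)\Lambda_i(\alpha_v)$ is its share of column $e$.
\end{proof}

\begin{corollary}\label{cor:ops}
For vectors of length $M$, each of the following takes $O(\lceil M/n^2\rceil)$ rounds.
\begin{enumerate}[label=(\alph*),nosep]
\item Storing the entrywise product $x\odot y$ of two stored vectors.
\item Storing a vector, given that every active node either holds its share or knows that it does not, and that at least $t+2k$ nodes of $H$ hold their shares.
\end{enumerate}
\end{corollary}
\begin{proof}
Split the blocks into groups of $k$, and apply Lemma~\ref{lem:transpose} twice to each group. For (a), start from the products of the corresponding polynomials, whose degrees are less than $2k$.
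\end{proof}

\begin{lemma}\label{lem:route}
Let $x\in\F^M$ be stored and let $\psi:[M']\to[M]$ be known to all nodes, where $M$ and $M'$ are polynomial in $n$. Then $(x_{\psi(1)},\dots,x_{\psi(M')})$ can be stored in $O(\lceil(M+M')/n^2\rceil\log n)$ rounds.
\end{lemma}
\begin{proof}
Pad $x$ to the smallest length $2^\kappa\geq\max\{M,2M',k^2\}$, and index its positions by $\{0,1\}^\kappa$. In a \emph{hypercube step}, one coordinate is fixed, and every position either keeps its entry or copies the entry of its neighbor along this coordinate, according to a known pattern. By the theorem of Bene\v{s} \cite{Ben65}, any permutation of the positions can be performed in $2\kappa-1$ hypercube steps.

A general map takes $O(\kappa)$ steps (see also \cite{Tho78}). Round every nonzero multiplicity $|\psi^{-1}(i)|$ up to a power of two, and allocate consecutive intervals of these lengths, from the longest to the shortest. Their total length is at most $2M'$, and each of them is a subcube. One permutation moves every required entry to the start of its interval, $\kappa$ steps fill the intervals with copies, and a second permutation moves the copies to their destinations.

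It remains to perform one step. Suppose that its coordinate is not one of the $\log k$ coordinates that specify a position inside a block. Then the vector $x'$ of the entries of the neighbors is obtained by reordering the blocks of $x$, so it is stored. The step produces $x+\chi\odot(x'-x)$ for a known $0/1$ vector $\chi$, and Corollary~\ref{cor:ops}(a) applies. For any other coordinate, view $x$ as a sequence of $k\times k$ matrices whose rows are the blocks, and transpose them by Lemma~\ref{lem:transpose} before and after the step. In both cases the step takes $O(2^\kappa/k^2)$ rounds.
\end{proof}

\subsection{Shares Dealt by a Corrupted Node}
\begin{definition}[\textbf{Words and their explanations}]
A \emph{word} is an arbitrary family $\mathbf{w}=(\mathbf{w}[j])_{j\in J}$ of elements of $\F^m$, where $J\subseteq[n]$. A vector $x$ \emph{explains} $\mathbf{w}$ on $A\subseteq J$ if $x[j]=\mathbf{w}[j]$ for all $j\in A$. A set $A$ is \emph{large} if $|A|\geq\eps n$. We denote by $\List(\mathbf{w})$ the set of vectors that explain $\mathbf{w}$ on some large set. An element $r\in\F$ is \emph{exceptional} for a pair of words $(\mathbf{w},\mathbf{w}')$ if there is a large set on which $\mathbf{w}+r\mathbf{w}'$ is explained, but at least one of $\mathbf{w},\mathbf{w}'$ is not.
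\end{definition}

On a given large set, a word has at most one explanation. We treat a tuple of words as a single word, by concatenation. The first item below is the Johnson bound. The second is known as mutual correlated agreement (see \cite{BKS18,Zei24}), and we include a short proof for our parameters.

\begin{lemma}\label{lem:words}
(a) Every word satisfies $|\List(\mathbf{w})|\leq2/\eps$. (b) Every pair of words has at most $5n/\eps^2$ exceptional elements.
\end{lemma}
\begin{proof}
We first note that a family of subsets of $[n]$ of size at least $\gamma n$, whose pairwise intersections have size at most $\gamma^2n/2$, has at most $2/\gamma$ members. Indeed, suppose that it has $R$ members, of total size $X\geq R\gamma n$, and that $j$ lies in $d_j$ of them. Then
\[
X^2/n\leq\sum_jd_j^2\leq X+R^2\gamma^2n/2\leq X+X^2/(2n),
\]
so $X\leq2n$ and $R\leq2/\gamma$. Since distinct vectors have fewer than $k\leq\eps^4n/8$ equal shares, taking $\gamma=\eps$ gives (a). Taking $\gamma=\eps^2/2$ shows that at most $4/\eps^2$ pairs $(x,x')$ explain $(\mathbf{w},\mathbf{w}')$ on some set of size at least $\eps^2n/2$.

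For every exceptional $r$, fix a large set $A_r$ that witnesses this, and let $y_r$ explain $\mathbf{w}+r\mathbf{w}'$ on $A_r$. Suppose that $|A_r\cap A_{r'}|>\eps^2n/2$ for some exceptional $r'\neq r$. The solution $(x,x')$ of $x+rx'=y_r$ and $x+r'x'=y_{r'}$ explains $(\mathbf{w},\mathbf{w}')$ on $A_r\cap A_{r'}$, so it is one of the above pairs. By the choice of $A_r$, some $j\in A_r$ has $(x[j],x'[j])\neq(\mathbf{w}[j],\mathbf{w}'[j])$, while
\[
(x[j]-\mathbf{w}[j])+r\,(x'[j]-\mathbf{w}'[j])=0.
\]
Hence $(x,x')$ and $j$ determine $r$, and there are at most $4n/\eps^2$ such elements $r$. The sets $A_r$ of the remaining exceptional elements have pairwise intersections of size at most $\eps^2n/2$, so there are at most $2/\eps$ of them.
\end{proof}

\section{Polls and Challenges}
\label{sec:polls}
We now give the two randomized procedures that take the place of broadcast and of a common coin.

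\paragraph{Polls.} Suppose that every active node $u$ has a \emph{record} $R_u$ of $m$ blocks. In a \emph{poll}, every node first deals its record. Then every node $j$ samples $s=\Theta(\log n)$ nodes, uniformly and independently, and retrieves their records. A node that did not receive a requested share sends nothing. For a predicate $\Pi$, let $\est_j(\Pi)$ be $n/s$ times the number of samples for which $j$ retrieved a record that satisfies $\Pi$. A poll takes $O(m\log n)$ rounds.

\begin{lemma}\label{lem:poll}
Let $G$ be the set of nodes that are active when a poll begins, and fix at that time a polynomial number of predicates. W.h.p., for each such predicate $\Pi$ and each node $j$ that is active when the poll ends,
\[
|\{u\in H:\Pi(R_u)\}|-\eps n\;\leq\;\est_j(\Pi)\;\leq\;|\{u\in G:\Pi(R_u)\}|+t+\eps n.
\]
\end{lemma}
\begin{proof}
Condition on the execution up to the end of the dealing, and let $G'$ and $B$ be the sets of active and of corrupted nodes at that time. Whatever the adversary does later, Lemma~\ref{lem:decode} shows that retrieving the record of $u$ returns $R_u$ if $u\in G'$, and returns $R_u$ or fails if $u\in G\setminus B$. If $u\notin G\cup B$ then it fails, as only corrupted nodes can answer. The number of samples that $j$ counts is therefore at least the number of its samples in $\{u\in G':\Pi(R_u)\}$, and at most the number of its samples in $\{u\in G:\Pi(R_u)\}\cup B$. Both sets are fixed before the samples are drawn. By Hoeffding's inequality, the fraction of the samples in either set is within $\eps$ of its density, except with probability $2e^{-2\eps^2s}$. Since $H\subseteq G'$ and $|B|\leq t$, a union bound completes the proof.
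\end{proof}

\paragraph{Challenges.} In the next procedure, every node announces a field element as its \emph{challenge}, and every receiver decides on its own whether to accept it. A corrupted node may have different challenges accepted by different nodes.

\begin{lemma}\label{lem:challenge}
There is an $O(\log n)$-round procedure with the following property. Let $\mathcal{B}\subseteq\F$ be any set of size at most $n^4$ that is determined by the execution before the procedure begins (the nodes need not know it). Then w.h.p., among the nodes that are active when the procedure ends:
\begin{enumerate}[label=(\alph*),nosep]
\item every node announces a single challenge, which all of these nodes accept, and
\item no node accepts a challenge in $\mathcal{B}$, even from a corrupted node.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Construction:} Consider a table with $\nu=\lceil n/(\eps^2\lambda)\rceil\leq n$ rows and $\lambda$ columns. Assign a fixed column to every node, with at most $2n/\lambda$ nodes per column. We view a field element as a set of columns.
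\begin{enumerate}
\item In a single round, every node picks a uniformly random row and sends it to all nodes. By this it \emph{marks} the cell in this row and in its own column. Let $R_u$ be the set of at most $n$ cells whose marks $u$ receives.
\item Run a poll on the sets $R_u$, which fit in $O(1)$ blocks. A retrieved record that is not a set of at most $n$ cells satisfies no predicate. A cell $z$ is \emph{clear} for $v$ if $\est_v(z\in R)\leq\eps n$, and it is \emph{admissible} for $v$ if $\est_v(z\notin R)>t+\eps n$.
\item Every node $v$ announces a row $i$ and a set $r$ of at least $(1-\eps)\lambda$ columns, such that all cells of $\{i\}\times r$ are clear for $v$. A node $j$ that receives $(i,r)$ accepts the challenge $r$ if $|r|\geq(1-\eps)\lambda$ and all cells of $\{i\}\times r$ are admissible for $j$.
\end{enumerate}

\textbf{Correctness:} Assume the conclusion of Lemma~\ref{lem:poll} for the two predicates of every cell. For (a), each retrieved set has at most $n$ cells, so $\sum_z\est_v(z\in R)\leq n^2$. Thus at most $n/\eps$ cells are not clear for $v$, and some row contains at most $n/(\eps\nu)\leq\eps\lambda$ of them. So $v$ can make its announcement. If $z$ is clear for $v$, then at most $2\eps n$ nodes $u\in H$ have $z\in R_u$. By Equation~\eqref{eq:H}, at least $t+3\eps n$ of them have $z\notin R_u$. Hence $\est_j(z\notin R)\geq t+2\eps n$, and $z$ is admissible for every active $j$.

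For (b), let $G_0$ be the set of nodes that send their rows in Step~1 while active. A cell that is marked by a node of $G_0$ belongs to the records of all active nodes, so by the upper bound of Lemma~\ref{lem:poll} it is admissible for none of them. The set $G_0$ is determined before the rows are picked, and $|G_0|\geq5\eps n$. Fix a row $i$ and an element $r\in\mathcal{B}$ with $|r|\geq(1-\eps)\lambda$. At most $2\eps n$ nodes have their column outside $r$, so at least $3\eps n$ nodes of $G_0$ have their column in $r$. The pair $(i,r)$ can be accepted only if none of them picks row $i$. Since $\nu\leq2n/(\eps^2\lambda)$, the probability that none of them does is at most $e^{-3\eps n/\nu}\leq e^{-\eps^3\lambda}$. There are at most $n^5$ such pairs, so (b) holds w.h.p.\ by the choice of $\lambda$.
\end{proof}

\section{Layered Circuits as \bclique{} Algorithms}
\label{sec:main}
Fix a function $F:\{0,1\}^N\to\{0,1\}^N$ that is known to all nodes, where $N=mk=O(n^2\log n)$. We first show how to verify many evaluations of $F$ together, and then use this to compute a circuit.

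\subsection{Claims and Folding}
Let $\widehat F=(\widehat F_1,\dots,\widehat F_N)$ be the multilinear extension of $F$ to $\F^N$. Define polynomials $\Phi_h$, on vectors of $3m+2h$ blocks, by
\[
\Phi_0(x,y,\tau)=\sum_{i=1}^N\tau_i\big(\widehat F_i(x)-y_i\big),
\qquad
\Phi_h(p,z,\tau)=\Phi_{h-1}(p)-\sum_{e=1}^kz_e\tau_e.
\]
In the first formula $x,y,\tau\in\F^N$, and in the second $z$ and $\tau$ are single blocks. Every $\Phi_h$ has total degree at most $N+1$ and vanishes at $0$.

\begin{definition}[\textbf{Claims}]
A \emph{claim} of level $h$ is a vector $C=(p,q)$, where $p$ has $3m+2h$ blocks and $q$ has $m$ blocks. It is \emph{true} if $\Phi_h(p)=0$.
\end{definition}
The component $q$ does not affect truth. Its role will be to force certain dealt shares to be explained by a vector.

\paragraph{Initial claims.} For $x,y\in\F^N$ and $r\in\F$, define a claim of level $0$, and the \emph{defect} polynomial of $(x,y)$, by
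\[
\init_r(x,y)=\big((x,y,(r^1,\dots,r^N)),\,0\big),
\qquad
\Delta_{x,y}(Z)=\sum_{i=1}^NZ^i\big(\widehat F_i(x)-y_i\big).
\]
The claim is true if and only if $\Delta_{x,y}(r)=0$. The defect is the zero polynomial if and only if $y=\widehat F(x)$.

\paragraph{Folding.} For a vector $g$ with blocks $g_0,\dots,g_{m-1}$, let $g^*(Z)=\sum_iZ^{ik}g_i(Z)$. Every polynomial of degree less than $N$ equals $g^*$ for exactly one $g$. For $r\in\F$, the block $g^{(r)}=\sum_ir^{ik}g_i$ satisfies $g^{(r)}(r)=g^*(r)$. Since evaluation at $r$ is linear, there is a block $\tau^{(r)}$ such that $\sum_ez_e\tau^{(r)}_e=r(1-r)z(r)$ for every block $z$.

For claims $C_0=(p_0,q_0)$ and $C_1=(p_1,q_1)$ of level $h-1$ and for $r,\rho\in\F$, define a claim of level $h$, and the \emph{defect} of the triple $(C_0,C_1,g)$, by
\begin{align*}
\fold_{r,\rho}(C_0,C_1,g)&=\Big(\big((1-r)p_0+rp_1,\;g^{(r)},\;\tau^{(r)}\big),\;\;(1-r)q_0+rq_1+\rho g\Big),\\
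\Delta_{C_0,C_1,g}(Z)&=\Phi_{h-1}\big((1-Z)p_0+Zp_1\big)-Z(1-Z)\,g^*(Z).
\end{align*}

\begin{lemma}\label{lem:fold}
The defect $\Delta=\Delta_{C_0,C_1,g}$ has degree at most $N+1$, and:
\begin{enumerate}[label=(\alph*),nosep]
\item The claim $\fold_{r,\rho}(C_0,C_1,g)$ is true if and only if $\Delta(r)=0$.
\item If $\Delta$ is the zero polynomial, then $C_0$ and $C_1$ are true.
\item If $C_0$ and $C_1$ are true, then there is a vector $g$ for which $\Delta$ is the zero polynomial.
\end{enumerate}
\end{lemma}
\begin{proof}
The degree bound is immediate. The value of $\Phi_h$ on the folded claim is $\Phi_{h-1}((1-r)p_0+rp_1)-r(1-r)g^{(r)}(r)=\Delta(r)$, which gives (a). Substituting $Z=0$ and $Z=1$ gives (b). For (c), the polynomial $\Phi_{h-1}((1-Z)p_0+Zp_1)$ vanishes at $0$ and at $1$, and its quotient by $Z(1-Z)$ has degree less than $N$.
\end{proof}

For fixed $r$ and $\rho$, the maps $\init_r$ and $\fold_{r,\rho}$ only take linear combinations of whole blocks and append known blocks. A node can therefore apply them to its shares. If the words to which they are applied are explained on a set $A$, and all nodes of $A$ use the same challenges, then the resulting word is explained on $A$ by the image of the explanations.

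\subsection{A Single Attempt}
Claims are folded along the edges of a graph that stays well connected under faults. The next lemma is a standard property of expanders, in the spirit of \cite{Upf94}.

\begin{lemma}\label{lem:expander}
There are a constant $d$ and maps $\pi_1,\dots,\pi_d:[n]\to[n]$ such that the directed graph with the edges $\pi_i(v)\to v$ has the following property. Every set $H$ of at least $5\eps n$ nodes has a \emph{core} $H'\subseteq H$ with $|H\setminus H'|\leq\eps n$, such that for all $v,j\in H'$ there is a walk from $v$ to $j$ inside $H$ with at most $2\lceil\log n\rceil+1$ edges.
\end{lemma}
\begin{proof}
Let $\eta=\eps/2$ and $d=\lceil2/\eta^2\rceil$, and choose the maps uniformly at random. For fixed sets $X,Y$ of size at least $\eta n$, the probability that no edge goes from $X$ to $Y$ is at most $(1-\eta)^{d\eta n}<4^{-n}$. So we can fix maps for which there is such an edge for all $X,Y$ of size at least $\eta n$.

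For $X\subseteq H$, let $\Gamma(X)$ consist of $X$ and its out-neighbors in $H$. Let $Y$ be a largest subset of $H$ with $|Y|\leq2\eta n$ and $|\Gamma(Y)|\leq2|Y|$, possibly the empty set. Then $|Y|<\eta n$, since otherwise $|\Gamma(Y)|>|H|-\eta n\geq9\eta n$. For a nonempty $X\subseteq H\setminus Y$ with $|X|\leq\eta n$, maximality gives $|\Gamma(X\cup Y)|>2|X|+2|Y|$, and hence $|\Gamma(X)\setminus Y|>2|X|$. Thus every node of $H\setminus Y$ reaches at least $\eta n$ nodes within $\lceil\log n\rceil$ steps inside $H$. The same argument for the reversed graph gives a set $Y'$, and we let $H'=H\setminus(Y\cup Y')$. For $v,j\in H'$, some edge goes from the nodes that are reached from $v$ to the nodes that reach $j$.
\end{proof}

From now on, $H'$ is a core of the set $H$ of non-faulty nodes. It appears only in the analysis. We let $L=d(2\lceil\log n\rceil+1)$, and extend the maps periodically to $\pi_1,\dots,\pi_L$.

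\begin{lemma}\label{lem:attempt}
Suppose that vectors $x_I\in\{0,1\}^N$ are stored, for all $I$ in a known set of $O(\log n)$-bit names, and that every active node $v$ has chosen a name $I_v$. There is a procedure of $O((m+\log n)\log n)$ rounds, at the end of which every active node \emph{certifies} some pairs of a name and a share, such that w.h.p.:
\begin{enumerate}[label=(\alph*),nosep]
\item (Completeness) For all $v,j\in H'$, node $j$ certifies a pair with the name $I_v$.
\item (Soundness) If an active node $j$ certifies a pair with the name $I$, then its share is $F(x_I)[j]$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Construction of the procedure:} For every node $v$ and level $h\in\{0,\dots,L\}$, every node $j$ computes a \emph{label} of $(v,h)$ and a value $\mathbf{C}_{v,h}[j]$, which is meant to be its share of a claim of level $h$. In Steps~1 and~2, missing or malformed names and dealt shares are replaced by fixed defaults. If $j$ does not accept a challenge of $v$ at level $h$, then it sets the label to $\bot$ and the value to $0$. All nodes $v$ act in parallel.

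\begin{enumerate}
\item (\textbf{Computation}) Node $v$ sends $I_v$ to all nodes, retrieves $x_{I_v}$, and deals $F(x_{I_v})$. A node $j$ that receives the name $I$ from $v$ sets $\mathbf{x}_v[j]=x_I[j]$, and denotes the share that it receives by $\mathbf{y}_v[j]$. The nodes then run the procedure of Lemma~\ref{lem:challenge}. If $j$ accepts $r$ from $v$, then it labels $(v,0)$ by $(I,r)$, and obtains $\mathbf{C}_{v,0}[j]$ by applying $\init_r$ to $(\mathbf{x}_v[j],\mathbf{y}_v[j])$.

\item (\textbf{Folding}) For $h=1,\dots,L$, the pair $(v,h)$ has two incoming \emph{arcs}: arc $0$ from $(v^0,h-1)$ and arc $1$ from $(v^1,h-1)$, where $v^0=v$ and $v^1=\pi_h(v)$.
\begin{enumerate}[label=\roman*.]
\item For $i\in\{0,1\}$, node $v$ retrieves a claim $C_i$ from the values $\mathbf{C}_{v^i,h-1}[j]$. If this fails or the claim is false, it sets $C_i=0$, which is a true claim.
\item Node $v$ computes $g$ by Lemma~\ref{lem:fold}(c), and deals $(C_0,C_1,g)$. Denote what $j$ receives by $(\mathbf{E}^0_{v,h}[j],\mathbf{E}^1_{v,h}[j],\mathbf{g}_{v,h}[j])$. Arc $i$ is \emph{matched} at $j$ if $\mathbf{E}^i_{v,h}[j]=\mathbf{C}_{v^i,h-1}[j]$.
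\item The nodes run the procedure of Lemma~\ref{lem:challenge} twice in succession. If $j$ accepts $r$ and then $\rho$ from $v$, then it labels $(v,h)$ by $(r,\rho)$, and obtains $\mathbf{C}_{v,h}[j]$ by applying $\fold_{r,\rho}$ to what it received.
\end{enumerate}

\item (\textbf{Certification}) The \emph{log} of a node lists all of its labels, and which arcs are matched at it. It fits in $O(\log n)$ blocks. The nodes run a poll on their logs. A \emph{trail} to $j$ is a path of $L$ arcs through $(v_0,0),\dots,(v_L,L)$, with $v_L=j$. A log \emph{supports} this trail if all arcs of the trail are matched in it, and its labels of all pairs $(v_h,h)$ differ from $\bot$ and equal those in the log of $j$. For every trail to $j$ that is supported by the log of $j$ and satisfies
\[
\est_j(\text{the log supports the trail})\geq t+2\eps n,
\]
node $j$ certifies $(I,\mathbf{y}_{v_0}[j])$, where $I$ is the name in its label of $(v_0,0)$.
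\end{enumerate}

A claim has $O(m+\log n)$ blocks, so each of the $O(\log n)$ levels takes $O(m+\log n)$ rounds. The last poll takes $O(\log^2n)$ rounds.

\medskip\noindent\textbf{The bad challenges:} We view the values that $v$ deals at a given level as words on the set of nodes that are active when this dealing ends. These words are determined before the challenges of that level. We apply Lemma~\ref{lem:challenge} with the union, over all $v$, of the following sets, in which we omit the subscripts $v,h$.
\begin{itemize}
\item At level $0$: the roots of the nonzero defects of the pairs in $\List(\mathbf{x},\mathbf{y})$.
\item For the first challenge of a level $h\geq1$: the roots of the nonzero defects of the triples in $\List(\mathbf{E}^0,\mathbf{E}^1,\mathbf{g})$, and the exceptional elements of $(\mathbf{E}^0,\mathbf{E}^1-\mathbf{E}^0)$.
\item For the second challenge of a level $h\geq1$: the exceptional elements of $(\mathbf{q}_r,\mathbf{g})$, for each of the at most $n$ first challenges $r$ that active nodes accepted from $v$. Here $(\mathbf{p}_r,\mathbf{q}_r)$ denotes the word $\mathbf{E}^0+r(\mathbf{E}^1-\mathbf{E}^0)$, split into the two components of a claim.
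\end{itemize}
By Lemma~\ref{lem:words}, each union has size $O(nN+n^3)\leq n^4$. There are $n2^L=n^{O(1)}$ trails, so Lemma~\ref{lem:poll} applies to all predicates of Step~3. W.h.p., the conclusions of both lemmas hold in all of these applications, and we assume this from now on.

\medskip\noindent\textbf{Completeness:} A node $u\in H$ deals a pair or a triple with a zero defect at every level, and all active nodes accept its challenges. So all active nodes give $(u,h)$ the same label, which is not $\bot$, and their values $\mathbf{C}_{u,h}[j]$ store a true claim. A node of $H$ that retrieves this claim deals it unchanged. Thus every arc between two nodes of $H$ is matched at all active nodes.

Let $v,j\in H'$. The walk from $v$ to $j$ in Lemma~\ref{lem:expander} gives a trail inside $H$: in every window of $d$ levels we follow the next edge of the walk, if there is one, by an arc $1$, and we use arc $0$ at all other levels. The logs of all nodes of $H$ support this trail, so the estimate of $j$ is at least $|H|-\eps n\geq t+4\eps n$. Hence $j$ certifies a pair with the name $I_v$.

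\medskip\noindent\textbf{Soundness:} Suppose that an active node $j$ certifies a pair because of a trail through $(v_0,0),\dots,(v_L,L)$. Let $A$ be the set of nodes that are active when the poll of Step~3 begins and whose logs support the trail. Then $j\in A$, and $A$ is large by Lemma~\ref{lem:poll}. All nodes of $A$ use the same challenges along the trail. These challenges were accepted by $j$, so none of them is bad. We prove, by downward induction on $h$, that
\begin{equation}\label{eq:ind}
\text{the word $\mathbf{C}_{v_h,h}$ is explained on $A$ by a true claim.}
\end{equation}

For $h=L$, the node $v_L=j$ is active, so it dealt a triple with a zero defect, and Lemma~\ref{lem:fold}(a) gives \eqref{eq:ind}.

Suppose that a true claim $C$ explains $\mathbf{C}_{v_h,h}$ on $A$, for some $h\geq1$, and let $(r,\rho)$ be the label of $(v_h,h)$. On $A$, the words $\mathbf{p}_r$ and $\mathbf{q}_r+\rho\mathbf{g}$ are components of $\mathbf{C}_{v_h,h}$, so they are explained there. Since $\rho$ is not exceptional for $(\mathbf{q}_r,\mathbf{g})$, both $\mathbf{q}_r$ and $\mathbf{g}$ are explained on $A$. Thus $\mathbf{E}^0+r(\mathbf{E}^1-\mathbf{E}^0)$ is explained on $A$, and since $r$ is not exceptional, so are $\mathbf{E}^0$ and $\mathbf{E}^1$. We obtain a triple $(C_0,C_1,g)\in\List(\mathbf{E}^0,\mathbf{E}^1,\mathbf{g})$ that explains these three words on $A$.

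The claim $\fold_{r,\rho}(C_0,C_1,g)$ explains $\mathbf{C}_{v_h,h}$ on $A$, so it equals $C$ by uniqueness. By Lemma~\ref{lem:fold}(a), $r$ is a root of the defect of the triple. As $r$ is not bad, this defect is zero, and by Lemma~\ref{lem:fold}(b) both $C_0$ and $C_1$ are true. If the trail enters $(v_h,h)$ by arc $i$, then this arc is matched at all nodes of $A$, so $C_i$ explains $\mathbf{C}_{v_{h-1},h-1}$ on $A$. This completes the induction.

Finally, let $(I,r)$ be the label of $(v_0,0)$, and let $C$ be the true claim that \eqref{eq:ind} gives for $h=0$. Its first $2m$ blocks form a pair $(x,y)$ that explains $(\mathbf{x}_{v_0},\mathbf{y}_{v_0})$ on $A$, and by uniqueness $C=\init_r(x,y)$. So $\Delta_{x,y}(r)=0$, and as $r$ is not bad we get $y=\widehat F(x)$. All nodes of $A$ received the name $I$, so $x_I$ also explains $\mathbf{x}_{v_0}$ on $A$, and therefore $x=x_I$. Since $j\in A$, its share is $\mathbf{y}_{v_0}[j]=y[j]=F(x_I)[j]$.
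\end{proof}

\subsection{Computing the Circuit}
\ThmMain*

\begin{proof}
In the quiet rounds, every node deals its input, with one symbol per field element. If $W>n$, then every node retrieves all inputs in $O(n)$ rounds and computes all outputs. We thus assume that $W\leq n$.

\medskip\noindent\textbf{Construction of the algorithm:} We store the layers one after the other, with one \emph{bit} per field element.
\begin{enumerate}
\item (\textbf{Unpacking}) Each bit of $z\in\F$ is an $\F_2$-linear function of $z$, and hence a fixed $\F$-linear combination of $z,z^2,z^4,\dots,z^{2^{\lambda-1}}$. After $\lambda-1$ entrywise squarings by Corollary~\ref{cor:ops}(a), the nodes obtain their shares of all input bits locally.

\item For $\ell=1,\dots,D$, let $N_0=\Theta(S_\ell n\log n)$ be a sufficiently large multiple of $k$. Let $x_i\in\{0,1\}^{N_0}$ consist of the index $i$ and the bits of the gates that $P_{\ell,i}$ reads, and let $y_i\in\{0,1\}^{N_0}$ consist of the bits of $P_{\ell,i}$. There is a single known function $F_0$ with $y_i=F_0(x_i)$ for all $i$. Let $K=\lceil3/\eps\rceil$ and $N=KN_0$. For a name $I\in[n]^K$, let $x_I$ be the concatenation of the corresponding vectors $x_i$, and let $F$ apply $F_0$ to each of its $K$ segments.
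\begin{enumerate}[label=\roman*.]
\item (\textbf{Routing}) Store $x_1,\dots,x_n$ by applying Lemma~\ref{lem:route} to the bits of layer $\ell-1$, together with a known block that contains the constants $0$ and $1$.
\item (\textbf{Attempts}) Every node $j$ keeps the set $U_j$ of indices $i$ for which it lacks $y_i[j]$, initially $U_j=[n]$. Repeat the following $2\lceil\log n\rceil$ times. Node $j$ forms $I_j$ from $K$ independent uniform elements of $U_j$, or arbitrarily if $U_j$ is empty. The nodes run the procedure of Lemma~\ref{lem:attempt}. For every pair that $j$ certifies, it keeps the $K$ shares and removes their indices from $U_j$.
\item (\textbf{Completion}) Store $(y_1,\dots,y_n)$ by Corollary~\ref{cor:ops}(b), where the nodes that hold their shares are those with $U_j=\emptyset$.
\end{enumerate}

\item (\textbf{Packing}) By Lemma~\ref{lem:route}, store for every $i$ and $e$ the vector of the $e$-th bits of the gates of $P_{D,i}$. For each $i$, the linear combination of these vectors with the basis elements of $\F$ stores the $i$-th output, with one symbol per field element.
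\end{enumerate}

\noindent\textbf{Correctness and complexity:} There are polynomially many attempts, so w.h.p.\ the conclusions of Lemma~\ref{lem:attempt} hold in all of them. In particular, an active node keeps only correct shares. We need to show that enough nodes hold all of their shares in Step~2(iii).

Consider one attempt, and a set $X\subseteq[n]$. Call an active node $j$ with $U_j\neq\emptyset$ \emph{unlucky for $X$} if all of its $K$ picks lie in $X$ although $|U_j\cap X|\leq|U_j|/2$. For a fixed $X$, this happens with probability at most $2^{-K}$, independently for different nodes. The probability that some $X$ has at least $\eps n$ unlucky nodes is thus at most $2^n\cdot2^n\cdot2^{-K\eps n}\leq2^{-n}$, and we assume that this never happens. Now let $X$ be the set of all picks of the nodes of $H'$. By completeness, every $j\in H'$ removes $X$ from $U_j$. Hence, with fewer than $\eps n$ exceptions, every $j\in H'$ with $U_j\neq\emptyset$ loses more than half of $U_j$ in this attempt.

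Let $Y$ be the set of nodes of $H'$ with $U_j\neq\emptyset$ after the last attempt. If $|Y|\geq2\eps n$, then in every attempt more than half of the nodes of $Y$ lose more than half of their sets. Some node of $Y$ then does so more than $\log n$ times, which is impossible as its set stays nonempty. So $|Y|<2\eps n$, and at least $|H|-3\eps n\geq t+2\eps n\geq t+2k$ nodes of $H$ hold all of their shares. Step~2(iii) therefore stores layer $\ell$ at all active nodes, including those outside the core.

Unpacking takes $O(\log n)$ rounds. For layer $\ell$, routing and completion take $O((S_{\ell-1}+S_\ell)\log^2n)$ rounds. We have $m=O(S_\ell\log n)$, so each of the $O(\log n)$ attempts takes $O(S_\ell\log^2n)$ rounds. Packing takes $O(S_D\log^2n)$ rounds. The total is $O(W\log^3n)$. Every output is finally stored in $O(n^\mu)$ blocks, so it can be retrieved in $O(n^\mu)$ rounds despite further faults.

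\medskip\noindent\textbf{The case $t=0$:} Here nothing needs to be verified. We keep one symbol per field element throughout, so routing takes $O((S_{\ell-1}+S_\ell)\log n)$ rounds. In an attempt, every node retrieves a single $x_i$ and deals $y_i$, in $O(S_\ell)$ rounds. A dealing is completed either for all active nodes or for none, so they all have the same set $U$ of missing indices. They assign the indices of $U$ to the $n$ nodes cyclically, with at most $2n/|U|$ nodes per index. The at least $n/c$ nodes of $H$ then complete at least $|U|/(2c)$ indices. After $O(\log n)$ attempts $U$ is empty, which gives $O(W\log n)$ rounds in total.
\end{proof}

\subsection{A Linear Margin is Essential}
\label{sec:lower}
\ThmLower*
\begin{proof}
Let $z=\max\{n-2t-f,1\}$, and assume that $(Q+1)z\leq n/8$. Partition the nodes into a set $X$ of size $z$, sets $A_1,A_2$ of size at most $t$ each, and a set $Y$ of size at most $f$. Let the inputs $x_1,\dots,x_n$ be independent uniform strings of $M=nb\log n$ bits, and let $V$ be the joint view of $X$ at the end of the quiet rounds. Apart from the coins of $X$, which are independent of the inputs, $V$ is described by at most $2z(Q+1)M\leq nM/4$ bits, where the factor $2$ allows for absent messages. The inputs are independent, so $\sum_iI(x_i;V)\leq nM/4$, and some index $i$ has mutual information $I(x_i;V)\leq M/4$.

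Draw $V$, and then draw two runs of the quiet rounds independently, conditioned on $V$. Let $x_i^1$ and $x_i^2$ be the inputs of node $i$ in these runs. By Fano's inequality, $\Pr[x_i^1=x_i^2]\leq(M/4+1)/M\leq1/2$.

Now let $X$ continue the algorithm from $V$, let $A_1$ continue from its states in the first run and $A_2$ from its states in the second run, and let $Y$ be silent. This is a legal continuation of the first run, in which the adversary samples the second run, corrupts $A_2$ and crashes $Y$. Symmetrically, it is a legal continuation of the second run. A node of $X$ that decodes the $i$-th output thus obtains $x_i^1$ with probability greater than $3/4$, and also $x_i^2$ with probability greater than $3/4$. Hence $\Pr[x_i^1=x_i^2]>1/2$, a contradiction.
\end{proof}

\section{Application: General \clique{} Algorithms}
\ThmGeneral*
\begin{proof}
For $\ell\in[T]$, let the part $P_{\ell,i}$ consist of the $n$ messages that node $i$ sends in round $\ell$, and the symbols that it keeps during this round. Let $P_{T+1,i}$ be its output. The part $P_{1,i}$ reads the input of node $i$. For $\ell\geq2$, the part $P_{\ell,i}$ reads the symbols that are kept in $P_{\ell-1,i}$, and one message from every part of layer $\ell-1$. Every layer has load $O(S)$, so $W=O(TS)$ and $\mu=0$, and Theorem~\ref{thm:main} applies. A node never needs to keep more than its input and the messages that it has received, so we may always take $S=O(T)$.
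\end{proof}

\section{Application: Matrix Multiplication}
\ThmMatrix*
\begin{proof}
We bound the loads of the circuits of the algorithms of \cite{CKK19}, which are also used in \cite{CS25}. The matrices are padded with zeros as needed.

\textbf{Semi-rings:} Split each matrix into $\kappa\times\kappa$ submatrices, where $\kappa=\lfloor n^{1/3}\rfloor$, so that a submatrix has $O(n^{4/3})$ entries. In the first layer, each of $\kappa^3\leq n$ parts computes one product of two submatrices. In the second layer, part $i$ computes row $i$ of the result, in which every entry is a sum of $\kappa$ gates. Both loads are $O(n^{1/3})$.

\textbf{Rings:} Choose $\kappa=\Theta(n^{1/\sigma})$ for which there is a bilinear algorithm for $\kappa\times\kappa$ matrices with at most $n$ multiplications, and note that $\kappa^2\leq n$. Split each matrix into $\kappa\times\kappa$ submatrices. There are $O(n^{2-2/\sigma})$ positions in a submatrix, and we make every part responsible for $O(n^{1-2/\sigma})$ of them. The first layer computes the at most $2n$ linear combinations of submatrices that the algorithm multiplies. For each of its positions, a part reads $2\kappa^2$ gates and has at most $2n$ gates. In the second layer, every part multiplies at most one pair of these combinations. The third layer combines the products into the submatrices of the result, where for each of its positions a part reads at most $n$ gates and has $\kappa^2$ gates. A fourth layer copies row $i$ of the result into part $i$. All loads are $O(n^{1-2/\sigma})$.

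In both cases the depth is constant and $\mu=0$, so Theorem~\ref{thm:main} gives the claimed bounds.
\end{proof}

\end{document}
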